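\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\Delta t}
\newcommand{\id}{\mathbf{id}}
\newcommand{\be}{{\boldsymbol{\eta}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bups}{\boldsymbol{\upsilon}}
\newcommand{\bvarphi}{\boldsymbol{\varphi}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
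\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LL}{\mathbb{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

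\begin{document}

\title[A short existence proof for fluid-mesh-shell interaction]
{A Short Existence Proof for a 3D Nonlinear, Moving Boundary Problem
in Fluid-Mesh-Shell Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 74F10, 35D30; Secondary 74K25, 76D05}

\begin{abstract}
We consider a three-dimensional viscous, incompressible fluid in a tube whose wall
is a Koiter shell reinforced by a net of curved rods and free to move in all three
directions. \v Cani\'c, Gali\'c and Muha proved that a weak solution exists as long
as the walls produced by a Lie splitting scheme remain uniformly Lipschitz,
nondegenerate graphs. We give a short proof of this theorem. It uses one projection
onto divergence-free fields, which depends Lipschitz continuously on the wall. The
projection supplies the test functions for the passage to the limit, and it reduces
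compactness of the velocities to the theorems of Helly and Rellich. No Aubin-Lions
type theorem is needed, and the mesh enters the compactness argument only as a set
of measure zero.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a fluid-structure interaction (FSI) problem modeled on blood
flow through a stented artery. A Navier-Stokes fluid fills a tube and is driven by
the dynamic pressure at its two ends. The wall of the tube is a linearly elastic
Koiter shell with a one-dimensional net of inextensible rods attached to it. The
wall moves tangentially as well as radially, and it is coupled to the fluid at its
current, unknown position.

\v Cani\'c, Gali\'c and Muha \cite[Theorem~11.4]{CGM}\footnote{Numbered references
to \cite{CGM} are to the arXiv version.} proved the existence of a weak solution
under a subgraph condition and a uniform Lipschitz condition on the approximate
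solutions of a Lie splitting scheme. Our purpose is to simplify the proof. Since the
hypothesis refers to the scheme, we keep the scheme, and we replace the proof of its
convergence. The hypothesis is Assumption~\ref{ass} below, and
Remark~\ref{rem:ass} compares it with the wording of \cite{CGM}. The result is
Theorem~\ref{thm:main}.

The convergence proof in \cite{CGM} has two long parts. The first derives
compactness of the velocities from the generalized Aubin-Lions-Simon theorem of
\cite{MC19}. To verify its hypotheses one needs common test and solution spaces for
time shifts, divergence-free extensions to a maximal domain, and a uniform Ehrling
inequality. The second part builds a dense family of special test functions,
corrected on both sides of each approximate wall.

We replace both parts by one construction. After pulling the velocities back to a
fixed cylinder, we define a projection $\Pi_\be$ onto the fields that are
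divergence-free for the wall displacement $\be$. It does not change values on the
wall, and on a fixed field it is Lipschitz in $\be$ from $L^4$ to $L^{4/3}$
(Proposition~\ref{prop:proj}). Three observations then finish the proof.
\begin{enumerate}
\item The numerical dissipation of the scheme bounds the discrete wall velocity in
$L^2(0,T;L^4)$. Projected test functions therefore have discrete time derivatives
bounded in $L^2(0,T;L^{4/3})$.
\item The pairing of the approximate velocity with a projected test function is a
real function of time with bounded variation, so Helly's theorem applies. Test
functions that vanish on the mesh already determine the fluid velocity, and
Rellich's theorem at each fixed time gives strong convergence.
\item Every test function of the limiting problem is its own projection. It is thus
approximated directly, without first selecting a dense class.
\end{enumerate}
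Apart from textbook facts, we use only the mapping properties of Bogovski\u\i's
integral on a star-shaped domain and the pointwise inequality for Sobolev functions.
Both are stated where they are needed. No result of \cite{CGM} or \cite{MC19} is
used.

\section{Literature review}

The rod model of a stent is due to Tamba\v ca, Kosor, \v Cani\'c and Paniagua
\cite{TKCP}. It was coupled to a shell and to a Stokes fluid on a fixed domain in
\cite{Linear}. Lie splitting was introduced as a method for constructing weak
solutions of moving boundary FSI problems by Muha and \v Cani\'c \cite{MC13}. The
model, the scheme and the discrete energy balance used below are those of
\cite{CGM}.

Besides the theorem of \cite{MC19}, there are two main approaches to compactness for
thin elastic walls. Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG} and
Grandmont \cite{Gra} estimate time shifts of the velocity. \v Cani\'c, Muha and
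Tawri \cite{CMT} extended this approach to vector displacements of a damped plate
without a mesh, where the damping makes a Lipschitz assumption unnecessary. Lengeler
and R\r u\v zi\v cka \cite{LR} instead study pairings of the velocity with test
functions that move with the domain, treating an extension of the wall velocity and
the remainder separately. Their method was developed further by Muha and
Schwarzacher \cite{MS} and, for a beam with tangential motion, by Kampschulte,
Schwarzacher and Sperone \cite{KSS}. For recent work with slip conditions see
\cite{CKS,MR}. We know of no other proof of the theorem of \cite{CGM}.

Our argument is closest to \cite{LR} and \cite{KSS}. From \cite{LR} we take the use
of scalar pairings. From \cite{KSS} we take the idea of a single Bogovski\u\i\
operator for a whole family of Lipschitz subgraphs; Lemma~\ref{lem:bog} adapts their
construction by strips to a tube with open ends. The principle that scalar
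compactness and a bound in a compactly embedded space give strong compactness is
also known, see Rossi and Savar\'e \cite{RS} and the D\'iaz-Mayoral theorem in
\cite{vN}. We prove the case we need. Our contribution is the Lipschitz estimate for
the projection and the three reductions listed in the introduction.

\section{Model description}

We write $x=(z,x')\in\R\times\R^2$ and use cylindrical coordinates $(z,r,\theta)$.
The wall is parameterized by $y=(z,\theta)\in\omega=(0,L)\times(\R/2\pi\mathbb Z)$,
so that all functions on $\omega$ are periodic in $\theta$. Its reference position
is $\bvarphi(y)=z\ee_z+R\ee_r$. A displacement
$\be=\eta_z\ee_z+\eta_r\ee_r+\eta_\theta\ee_\theta$ moves it to
\[
\Gamma^\be=\bX_\be(\omega),\qquad \bX_\be=\bvarphi+\be .
\]
The fluid domain $\Omega^\be$ is bounded by $\Gamma^\be$ and by the discs
$\Gamma_{in}$ and $\Gamma_{out}$ of radius $R$ at $z=0$ and $z=L$. Its outer unit
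normal is $\bn$.

\subsection{The fluid}
With $\bD(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$ and
$\bsigma=-p\mathbf I+2\mu_F\bD(\bu)$, the equations are
\begin{equation}\label{fluid}
\begin{aligned}
\rho_F(\partial_t\bu+(\bu\cdot\nabla)\bu)&=\nabla\cdot\bsigma,&
\nabla\cdot\bu&=0&&\text{in }\Omega^{\be(t)},\\
p+\tfrac{\rho_F}2|\bu|^2&=P_{in/out}(t),&
\bu\times\ee_z&=0&&\text{on }\Gamma_{in/out}.
\end{aligned}
\end{equation}

\subsection{The shell}
The shell has thickness $h$, density $\rho_K$ and Lam\'e constants $\lambda,\mu$.
Its displacement belongs to
\[
V_K=\{\be\in H^2(\omega;\R^3):\ \be=0,\ \partial_z\eta_r=0\text{ for }z=0,L\}.
\]
The regularized Koiter form of \cite{CGM} is the symmetric form given by
\[
a_K(\be,\be)=\int_\omega\Big(h\,\mathcal C\bgamma:\bgamma
+\frac{h^3}{12}\,\mathcal C\brho:\brho
+\varepsilon_K(|\Delta\eta_z|^2+|\Delta\eta_\theta|^2)\Big)R .
\]
Here $\varepsilon_K>0$,
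$\mathcal CE=\frac{4\lambda\mu}{\lambda+2\mu}(A^c:E)A^c+4\mu A^cEA^c$ with
$A^c=\operatorname{diag}(1,R^{-2})$, and the symmetric matrices $\bgamma,\brho$ have
the entries
\begin{align*}
\gamma_{11}&=\partial_z\eta_z,&
\gamma_{12}&=\tfrac12(\partial_\theta\eta_z+R\partial_z\eta_\theta),&
\gamma_{22}&=R(\partial_\theta\eta_\theta+\eta_r),\\
\varrho_{11}&=-\partial_{zz}\eta_r,&
\varrho_{12}&=-\partial_{z\theta}\eta_r+\partial_z\eta_\theta,&
\varrho_{22}&=-\partial_{\theta\theta}\eta_r+2\partial_\theta\eta_\theta+\eta_r .
\end{align*}
We use only that $a_K$ is bounded and coercive on $V_K$. For coercivity, note that
the Dirichlet Laplacians control $\eta_z$ and $\eta_\theta$ in $H^2$, after which
$\gamma_{22}$ controls $\eta_r$ and $\brho$ controls its second derivatives.

\subsection{The elastic mesh}
The mesh is a finite graph $\cN$ of $C^1$ curves
$\bvarphi\circ\pi_i$, where $\pi_i:[0,l_i]\to\overline\omega$, with unit tangents
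$\mathbf t_i$. The set $\omega_S=\bigcup_i\pi_i([0,l_i])$ is closed and has area
zero. The displacements $\bd=(\bd_i)$ and infinitesimal rotations $\bw=(\bw_i)$ of
the rods lie in $H^1(\cN)$, that is, they are $H^1$ on each edge and continuous at
the vertices. The rods are inextensible, unshearable and attached to the shell.
The state of the composite structure therefore lies in the Hilbert space
\[
V_{KS}=\{\bq=(\be,\bd,\bw)\in V_K\times H^1(\cN;\R^6):\
\partial_s\bd_i+\mathbf t_i\times\bw_i=0,\ \be\circ\pi_i=\bd_i\ \ \forall i\}.
\]
Its velocity $\bp=(\bv,\bk,\bz)$ lies in $\LL=L^2(\omega;\R^3)\times L^2(\cN;\R^6)$.
For $\bPsi=(\bpsi,\bxi,\bzeta)$ the mass and stiffness forms are
\begin{align*}
m(\bp,\bPsi)&=\rho_Kh\int_\omega\bv\cdot\bpsi\,R
+\rho_S\sum_i\int_0^{l_i}(A_i\bk_i\cdot\bxi_i+M_i\bz_i\cdot\bzeta_i),\\
a(\bq,\bPsi)&=a_K(\be,\bpsi)
+\sum_i\int_0^{l_i}Q_iH_iQ_i^T\partial_s\bw_i\cdot\partial_s\bzeta_i .
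\end{align*}
The cross-sectional areas $A_i$ are positive, the inertia and elasticity matrices
$M_i,H_i$ are symmetric and positive definite, and $Q_i(s)\in SO(3)$. Thus $m$ is an
equivalent scalar product on $\LL$. Since $|\partial_s\bd_i|\le|\bw_i|$, the form
$m+a$ is coercive on $V_{KS}$.

\subsection{The fluid-structure coupling}
Continuity of velocities and balance of forces read
\begin{equation}\label{coupling}
\bu\circ\bX_\be=\partial_t\be,\qquad
m(\partial_t^2\bq,\bPsi)+a(\bq,\bPsi)
=-\int_{\Gamma^{\be(t)}}\bsigma\bn\cdot(\bpsi\circ\bX_\be^{-1})
\quad\forall\bPsi\in V_{KS}.
\end{equation}
The initial conditions are
\begin{equation}\label{initial}
\bu(0)=\bu_0,\qquad \bq(0)=\bq_0=(\be_0,\bd_0,\bw_0),\qquad
\partial_t\bq(0)=\bp_0=(\bv_0,\bk_0,\bz_0).
\end{equation}

\section{Weak solutions}

Let
$V_F(t)=\{\bu\in H^1(\Omega^{\be(t)}):\nabla\cdot\bu=0,\
\bu\times\ee_z=0\text{ on }\Gamma_{in/out}\}$.
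A \emph{test function} is a pair $(\bups,\bPsi)$ that vanishes for $t$ near $T$ and
satisfies
\begin{equation}\label{test}
\begin{gathered}
\bPsi\in C^1([0,T];V_{KS}),\qquad \bups\in L^\infty(0,T;V_F(t)),\qquad
\bups\circ\bX_\be=\bpsi,\\
\partial_t\bups\in L^2(0,T;L^{4/3}(\Omega^{\be(t)})),\qquad
\bups|_{\Gamma_{in/out}}\in H^1(0,T;L^{4/3}(\Gamma_{in/out})).
\end{gathered}
\end{equation}
This class contains the test functions of \cite[Definition~5.1]{CGM}, for which
$\bups$ is $C^1$ in time with values in $H^1$.

\begin{defn}\label{def:weak}
A weak solution of \eqref{fluid}--\eqref{initial} on $(0,T)$ is a pair
\[
\bu\in L^\infty(0,T;L^2(\Omega^{\be(t)}))\cap L^2(0,T;V_F(t)),\qquad
\bq\in L^\infty(0,T;V_{KS})\cap W^{1,\infty}(0,T;\LL)
\]
such that $\bq(0)=\bq_0$, $\bu\circ\bX_\be=\partial_t\be$, and for every test
function
\begin{equation}\label{weak}
\begin{aligned}
&\rho_F\int_0^T\!\!\int_{\Omega^{\be(t)}}\Big(-\bu\cdot\partial_t\bups
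+\tfrac12(\bu\cdot\nabla)\bu\cdot\bups-\tfrac12(\bu\cdot\nabla)\bups\cdot\bu\Big)
-\frac{\rho_F}2\int_0^T\!\!\int_{\Gamma^{\be(t)}}(\bu\cdot\bups)(\bu\cdot\bn)\\
&\quad+2\mu_F\int_0^T\!\!\int_{\Omega^{\be(t)}}\bD(\bu):\bD(\bups)
+\int_0^T\big(a(\bq,\bPsi)-m(\partial_t\bq,\partial_t\bPsi)\big)\\
&=\int_0^T\Big(P_{in}\int_{\Gamma_{in}}\upsilon_z
-P_{out}\int_{\Gamma_{out}}\upsilon_z\Big)
+\rho_F\int_{\Omega^{\be_0}}\bu_0\cdot\bups(0)+m(\bp_0,\bPsi(0)).
\end{aligned}
\end{equation}
\end{defn}

\section{The ALE mapping and a divergence-free projection}

\subsection{The fluid domain as a subgraph}
Let $\bg_\be(y)$ denote the $(z,\theta)$-coordinates of the point $\bX_\be(y)$.

\begin{defn}
For $K\ge1$, the set $\cG_K$ consists of those $\be\in V_K$ for which
$\|\be\|_{W^{1,\infty}}\le K$, the wall $\Gamma^\be$ has distance at least $1/K$
from the axis, and $\bg_\be$ is a bijection of $\overline\omega$ with a
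$K$-Lipschitz inverse.
\end{defn}

For $\be\in\cG_K$ define the radius $R_\be$ by letting $R_\be(\bg_\be(y))$ be the
distance of $\bX_\be(y)$ from the axis. Then $R_\be$ is Lipschitz, $R_\be\ge1/K$,
$R_\be=R$ for $z=0,L$, and
\[
\Omega^\be=\{0<z<L,\ r<R_\be(y)\}\subset\Omega_M:=\{0<z<L,\ r<R+K+1\}.
\]
The Arbitrary Lagrangian-Eulerian (ALE) mapping
\[
\cA_\be(z,x')=(z,R_\be(z,\theta)\,x')
\]
takes the unit cylinder $\cO=\{0<z<L,\ r<1\}$ onto $\Omega^\be$ and has Jacobian
$R_\be^2$. It is bi-Lipschitz on bounded subsets of $[0,L]\times\R^2$, uniformly for
$\be\in\cG_K$.

\begin{notation}
Constants $C$ may depend on $K$, $T$ and the data, but not on $\be\in\cG_K$ or on
the time step. We write $\|\cdot\|_p$ for $L^p$ norms and $(\cdot,\cdot)$ for the
scalar product of $L^2(\cO)$. For points of $\omega$, $|y-y'|$ is their distance.
Fields on $\cO$ are denoted by capitals, as in $\bU=\bu\circ\cA_\be$ and
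$\bY=\bups\circ\cA_\be$. The trace of $\bY$ on $r=1$, which is a function on
$\omega$, is denoted by $\bY|_1$. Recall that $H^1(\cO)$ embeds in $L^6(\cO)$ and
has traces in $L^4(\partial\cO)$.
\end{notation}

\begin{lemma}\label{lem:comp}
Let $D,D'$ both equal $\omega$, or both be bounded cylinders. Let
$\Lambda,\Lambda',\Lambda_k:D'\to D$ be bi-Lipschitz onto their images, with a
common constant.
\begin{enumerate}
\item $\|f\circ\Lambda-f\circ\Lambda'\|_{4/3}
\le C\|f\|_{H^1(D)}\|\Lambda-\Lambda'\|_4$.
\item If $\Lambda_k\to\Lambda$ uniformly and $f_k\to f$ in $L^2$, then
$f_k\circ\Lambda_k\to f\circ\Lambda$ in $L^2$. If also
$\nabla\Lambda_k\to\nabla\Lambda$ in measure, the same holds with $H^1$ in place of
$L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composition with these maps is uniformly bounded on $L^2$. For $f\in H^1(D)$ there
is a function $M$ with $\|M\|_2\le C\|f\|_{H^1}$ such that
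$|f(x)-f(\bar x)|\le|x-\bar x|(M(x)+M(\bar x))$ for $x,\bar x$ outside a null set
\cite{Haj}. H\"older's inequality gives (1). For (2), approximate $f$ in $L^2$ by
uniformly continuous functions, and use the chain rule for the gradients.
\end{proof}

\begin{lemma}\label{lem:geom}
For $\be,\be'\in\cG_K$ and $1\le p\le\infty$,
\begin{equation}\label{geom}
\|\bg_\be^{-1}-\bg_{\be'}^{-1}\|_p+\|R_\be-R_{\be'}\|_p\le C\|\be-\be'\|_p .
\end{equation}
If $\be_k\in\cG_K$ converge in $H^1(\omega)$ to $\be\in V_K$, then $\be\in\cG_K$.
Moreover $\bg_{\be_k}^{\pm1}$, $R_{\be_k}$ and $\cA_{\be_k}^{\pm1}$ converge on
bounded sets to the corresponding maps for $\be$, uniformly and with gradients
converging in measure.
\end{lemma}

\begin{proof}
We have $|\bg_\be-\bg_{\be'}|\le C|\be-\be'|$ pointwise. Since $\bg_{\be'}^{-1}$ and
$R_{\be'}$ are Lipschitz, both differences in \eqref{geom}, evaluated at
$\bg_\be(y)$, are bounded by $C|\be-\be'|(y)$. A change of variables gives
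\eqref{geom}. The $\be_k$ are uniformly Lipschitz, so they converge uniformly, and
the conditions defining $\cG_K$ pass to the limit. The remaining claims follow from
\eqref{geom}, the formula $\nabla(\bg^{-1})=(\nabla\bg)^{-1}\circ\bg^{-1}$, and
Lemma~\ref{lem:comp}(2).
\end{proof}

\subsection{One inverse of the divergence for all domains}
We extend $f\in L^2(\Omega_M)$ by zero and put
\[
\|f\|_-=\|f\|_{W^{-1,4/3}(\R^3)}
=\sup\Big\{\int f\phi:\ \|\phi\|_{W^{1,4}(\R^3)}\le1\Big\}.
\]
Let $B\subset\Omega_M$ be a ball, and let $\beta\in C_c^\infty(B)$ have integral
one. Bogovski\u\i's integral operator $\cB_\beta$ is linear, depends only on
$\beta$, and satisfies
\begin{equation}\label{classical}
\nabla\cdot\cB_\beta f=f-\beta\int f,\qquad
\|\cB_\beta f\|_{H^1(\R^3)}\le C\|f\|_2,\qquad
\|\cB_\beta f\|_{4/3}\le C\|f\|_- .
\end{equation}
If $D\subset\Omega_M$ is open and star-shaped with respect to every point of $B$,
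then $\cB_\beta$ preserves $C_c^\infty(D)$, and it preserves the property of having
support in $\overline D$. See \cite[Section~3, in particular Corollaries~3.3 and 3.4
and Remark~3.5]{CM}.

\begin{lemma}\label{lem:bog}
There is a linear operator $\cB:L^2(\Omega_M)\to H^1(\Omega_M;\R^3)$ such that
\[
\nabla\cdot\cB f=f,\qquad\|\cB f\|_{H^1}\le C\|f\|_2,\qquad
\|\cB f\|_{4/3}\le C\|f\|_- .
\]
If $\be\in\cG_K$ and $f=0$ outside $\Omega^\be$, then $\cB f=0$ on $\Gamma^\be$ and
$\cB f\times\ee_z=0$ on $\Gamma_{in/out}$. Furthermore, Korn's inequality holds
uniformly for $\be\in\cG_K$:
\begin{equation}\label{korn}
\|\bu\|_{H^1(\Omega^\be)}
\le C\big(\|\bD(\bu)\|_{L^2(\Omega^\be)}+\|\bu\|_{L^2(\Omega^\be)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi=r/R_\be$ is Lipschitz on $\Omega_M$ with a constant $\ell$
independent of $\be$, and $\Omega^\be=\{\Phi<1\}$. Let
$\delta=\min\{1/(4\ell),1/K,L/2\}$. For $z_j\in[\delta,L-\delta]$, the slab
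$D_j=\Omega^\be\cap\{|z-z_j|<\delta\}$ is star-shaped with respect to the ball $B_j$
with center $(z_j,0)$ and radius $\delta$. Indeed, for $x=(z,x')\in D_j$,
$\bar x\in B_j$ and $0\le s\le1$,
\[
\Phi((1-s)x+s\bar x)\le\Phi(z,(1-s)x')+3\ell\delta s=(1-s)\Phi(x)+3\ell\delta s<1 .
\]
Choose finitely many $z_j$ and a smooth partition of unity $\kappa_j(z)$ on $[0,L]$,
with $\kappa_j$ supported in $[z_j-\delta,z_j+\delta]$. Choose
$\beta_j\in C_c^\infty(B_j)$ with integral one, and set
\[
\cB f=\sum_j\Big[\cB_{\beta_j}(\kappa_jf)
+\Big(\int\kappa_jf\Big)\,\ee_z\int_0^z\beta_j(s,x')\,ds\Big].
\]
None of these choices depends on $\be$. The second term in the bracket is parallel
to $\ee_z$, is supported in $\{r<\delta\}$, and has divergence
$\beta_j\int\kappa_jf$. The claims about $\cB$ now follow from \eqref{classical} and
the support property.

Korn's inequality follows by the classical duality argument. For
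$f\in C_c^\infty(D_j)$,
\[
\int f\,\partial_lu_i
=-\langle\nabla\partial_lu_i,\cB_{\beta_j}f\rangle-\int f\int u_i\,\partial_l\beta_j .
\]
Since
$\partial_k\partial_lu_i
=\partial_k\bD(\bu)_{il}+\partial_l\bD(\bu)_{ik}-\partial_i\bD(\bu)_{kl}$,
the right-hand side is at most $C(\|\bD(\bu)\|_2+\|\bu\|_2)\|f\|_2$. Take the
supremum over $f$ and sum over $j$.
\end{proof}

\subsection{The projection}
Define
\begin{gather*}
H=\{\bY\in H^1(\cO;\R^3):\bY\times\ee_z=0\text{ for }z=0,L\},\qquad
H^\circ=\{\bY\in H:\bY|_1=0\},\\
H_\be=\{\bY\in H:\nabla\cdot(\bY\circ\cA_\be^{-1})=0\},\qquad
\|\bY\|_*=\|\bY\|_{L^{4/3}(\cO)}+\|\bY\|_{L^{4/3}(\partial\cO)}.
\end{gather*}
With $\chi_\be$ the characteristic function of $\Omega^\be$, set for $\bY\in H$
\[
\Pi_\be\bY=\bY-(\cB f_\be)\circ\cA_\be,\qquad
f_\be=\chi_\be\,\nabla\cdot(\bY\circ\cA_\be^{-1}).
\]

\begin{prop}\label{prop:proj}
For $\be\in\cG_K$, the operator $\Pi_\be$ is a linear projection of $H$ onto
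$H_\be$, and $(\Pi_\be\bY)|_1=\bY|_1$. It satisfies
\begin{equation}\label{Pbound}
\|\Pi_\be\bY\|_{H^1}\le C\|\bY\|_{H^1},\qquad\|\Pi_\be\bY\|_{4/3}\le C\|\bY\|_* .
\end{equation}
If $\be'\in\cG_K$ and $\bY|_1\in H^1(\omega)$, then
\begin{equation}\label{Plip}
\|\Pi_\be\bY-\Pi_{\be'}\bY\|_{4/3}
\le C\|\be-\be'\|_4\big(\|\bY\|_{H^1}+\|\bY|_1\|_{H^1(\omega)}\big).
\end{equation}
The map $(\be,\bY)\mapsto\Pi_\be\bY$ is continuous from $\cG_K\times H$ to $H$, where
$\cG_K$ carries the $H^1(\omega)$ topology.
\end{prop}

\begin{proof}
The first sentence and the $H^1$ bound are immediate from Lemma~\ref{lem:bog}.
Continuity follows from Lemmas~\ref{lem:comp}(2) and~\ref{lem:geom}, because
$f_\be\circ\cA_\be$ equals $\operatorname{tr}(\nabla\bY(\nabla\cA_\be)^{-1})$ in
$\cO$ and zero outside. Put $\bG=\bY\circ\cA_\be^{-1}$. Since
$W^{1,4}(\R^3)\subset L^\infty$, the identity
\[
\int f_\be\,\phi=-\int_{\Omega^\be}\bG\cdot\nabla\phi
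+\int_{\partial\Omega^\be}\phi\,\bG\cdot\bn
\]
gives $\|f_\be\|_-\le C\|\bY\|_*$. This proves \eqref{Pbound}.

To prove \eqref{Plip}, write its right-hand side as $C\epsilon$. Regard $\bY|_1$ as
a field independent of $r$, and use it to extend $\bY$ to $r>1$. Then $\bG$ and
$\bG'=\bY\circ\cA_{\be'}^{-1}$ belong to $H^1(\Omega_M)$, agree on
$\partial\Omega_M$, and equal $\bY|_1$ outside $\Omega^\be$ and $\Omega^{\be'}$,
respectively. Hence
\[
f_\be-f_{\be'}=\nabla\cdot(\bG-\bG')+(\chi_\be-\chi_{\be'})\,\nabla\cdot(\bY|_1)
\quad\text{in }\Omega_M .
\]
The last term is supported between the two walls, where $r\ge1/K$. By
Lemma~\ref{lem:comp}(1) and \eqref{geom},
\[
\|f_\be-f_{\be'}\|_-
\le C\|\bG-\bG'\|_{4/3}+C\|R_\be-R_{\be'}\|_2\,\|\bY|_1\|_{H^1(\omega)}\le C\epsilon .
\]
Finally,
\[
\Pi_{\be'}\bY-\Pi_\be\bY=\big(\cB(f_\be-f_{\be'})\big)\circ\cA_\be
+\big[(\cB f_{\be'})\circ\cA_\be-(\cB f_{\be'})\circ\cA_{\be'}\big].
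\]
Both terms are bounded in $L^{4/3}$ by $C\epsilon$, the first by
Lemma~\ref{lem:bog} and the second by Lemma~\ref{lem:comp}(1).
\end{proof}

If $\bpsi\in H_0^1(\omega;\R^3)$, the field $r\bpsi(z,\theta)$ belongs to $H$ and
has norm at most $C\|\bpsi\|_{H^1}$, since its gradient has the components
$r\partial_z\bpsi$, $\bpsi$ and $\partial_\theta\bpsi$. All the test functions that
we construct have the form
\[
J_\be(\bZ,\bpsi)=\Pi_\be\big(\bZ+r\,\bpsi\circ\bg_\be^{-1}\big),\qquad
\bZ\in H^\circ,\quad\bpsi\in H^1_0(\omega;\R^3).
\]

\begin{cor}\label{cor:J}
The operators $J_\be:H^\circ\times H_0^1(\omega)\to H_\be$ are uniformly bounded,
and $J_\be(\bZ,\bpsi)|_1\circ\bg_\be=\bpsi$. The field $J_\be(\bZ,\bpsi)$ depends
continuously on $(\be,\bZ,\bpsi)$ in the $H^1$ topologies, and
\begin{multline}\label{Jlip}
\|R_\be J_\be(\bZ,\bpsi)-R_{\be'}J_{\be'}(\bZ',\bpsi')\|_{4/3}\\
\le C\Big(\|\bZ-\bZ'\|_*+\|\bpsi-\bpsi'\|_{4/3}
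+\|\be-\be'\|_4\big(\|\bZ\|_{H^1}+\|\bpsi\|_{H^1}\big)\Big).
\end{multline}
\end{cor}

\begin{proof}
Only \eqref{Jlip} is not immediate from the preceding results.
Lemma~\ref{lem:comp}(1) and \eqref{geom} give
\begin{equation}\label{psilip}
\|\bpsi\circ\bg_\be^{-1}-\bpsi'\circ\bg_{\be'}^{-1}\|_{4/3}
\le C\big(\|\bpsi-\bpsi'\|_{4/3}+\|\be-\be'\|_4\|\bpsi\|_{H^1}\big).
\end{equation}
Let $\bY$ and $\bY'$ be the two fields to be projected. The difference in
\eqref{Jlip} equals
\[
(R_\be-R_{\be'})\Pi_\be\bY+R_{\be'}(\Pi_\be-\Pi_{\be'})\bY
+R_{\be'}\Pi_{\be'}(\bY-\bY').
\]
Apply \eqref{geom} to the first term, \eqref{Plip} to the second, and
\eqref{Pbound} with \eqref{psilip} to the third.
\end{proof}

\section{Approximate solutions}

Let $\dt=T/N$, $t_n=n\dt$ and $I_n=(t_{n-1},t_n]$. Let $P^n=(P^n_{in},P^n_{out})$ be
the mean of $P=(P_{in},P_{out})$ over $I_n$. The scheme starts from $\bq^0=\bq_0$,
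$\bp^0=\bp_0$ and $\bu^0=\bu_0$.

The convective term in the first step is defined on $H^1$ when $\bu^0\in L^3$. If
$\bu_0$ is only in $L^2$, we therefore start from any $\bu^0=\bu^0_N\in L^3$ with
\begin{equation}\label{u0}
\bu_N^0\to\bu_0\ \text{ in }L^2(\Omega^{\be_0}),\qquad\dt\,\|\bu^0_N\|_3^2\to0 .
\end{equation}
For example, one may set $\bu_0$ equal to zero where $|\bu_0|>N$.

\subsection{The structure subproblem}
Find $\bq^n=(\be^n,\bd^n,\bw^n)\in V_{KS}$ such that, with
$\bp^{n-1/2}=(\bv^{n-1/2},\bk^n,\bz^n):=(\bq^n-\bq^{n-1})/\dt$,
\begin{equation}\label{struct}
m(\bp^{n-1/2}-\bp^{n-1},\bPsi)+\dt\,a(\bq^n,\bPsi)=0\qquad\forall\bPsi\in V_{KS}.
\end{equation}
The Lax-Milgram lemma gives a unique solution.

\subsection{The fluid subproblem}
Suppose that $\be^{n-1},\be^n\in\cG_K$. Write $R^n,\bg^n,\cA^n$ for the maps
associated with $\be^n$, and let $\dot R^n=(R^n-R^{n-1})/\dt$. If $\bW,\bU,\bY$ are
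the pullbacks by $\cA_\be$ of $\mathbf c,\bu,\bups$, put
\begin{gather*}
b_\be(\bW,\bU,\bY)=\frac12\int_{\Omega^\be}
\big((\mathbf c\cdot\nabla)\bu\cdot\bups-(\mathbf c\cdot\nabla)\bups\cdot\bu\big),
\qquad
e_\be(\bU,\bY)=2\mu_F\int_{\Omega^\be}\bD(\bu):\bD(\bups),\\
F(P,\bY)=P_{in}\int_{\Gamma_{in}}\upsilon_z-P_{out}\int_{\Gamma_{out}}\upsilon_z .
\end{gather*}
The form $F$ does not depend on $\be$. Written as integrals over $\cO$, the forms
$b_\be$ and $e_\be$ have uniformly bounded coefficients, which converge in measure
in the situation of Lemma~\ref{lem:geom}. The same is true of the constraint
defining $H_\be$. In particular,
\begin{equation}\label{bbound}
|b_\be(\bW,\bU,\bY)|\le C\|\bW\|_3\|\bU\|_{H^1}\|\bY\|_{H^1}.
\end{equation}

The fluid subproblem is to find $\bU^n\in H_{\be^n}$ such that, with
$\bv^n=\bU^n|_1\circ\bg^n$,
\begin{multline}\label{fluidstep}
\rho_F(R^n\bU^n-R^{n-1}\bU^{n-1},R^n\bY)
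+\rho_Kh\int_\omega(\bv^n-\bv^{n-1/2})\cdot(\bY|_1\circ\bg^n)R\\
+\dt\,\rho_F\,b_{\be^n}(\bU^{n-1}-\dot R^nr\ee_r,\bU^n,\bY)
+\dt\,e_{\be^n}(\bU^n,\bY)=\dt\,F(P^n,\bY)
\end{multline}
for all $\bY\in H_{\be^n}$. Here $\bU^0=\bu^0\circ\cA^0$. By \eqref{bbound},
\eqref{korn} and $b_\be(\bW,\bU,\bU)=0$, the Lax-Milgram lemma again gives a unique
solution. We set $\bp^n=(\bv^n,\bk^n,\bz^n)$.

This is the fluid step of \cite[Section~7.2]{CGM} after a change of variables.
There it is written on $\Omega^{\be^n}$ in terms of $\bu^n$, the transported
velocity $\hat\bu^{n-1}$ and the ALE velocity $\bs$. Their pullbacks by $\cA^n$ are
$\bU^n$, $\bU^{n-1}$ and $\dot R^nr\ee_r$. Since $\nabla\cdot\bs=2\dot R^n/R^n$,
\[
\int_{\Omega^{\be^n}}\Big(\bu^n-\hat\bu^{n-1}
+\frac{\dt}2(\nabla\cdot\bs)\hat\bu^{n-1}\Big)\cdot\bups
=(R^n\bU^n-R^{n-1}\bU^{n-1},R^n\bY).
\]
The weight $R^n$ is the square root of the Jacobian. A similar weighting is familiar
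from schemes for variable density flows \cite{GQ}.

Adding \eqref{struct} and \eqref{fluidstep} gives the \textbf{coupled scheme}
\begin{multline}\label{scheme}
\rho_F(R^n\bU^n-R^{n-1}\bU^{n-1},R^n\bY)+m(\bp^n-\bp^{n-1},\bPsi)\\
+\dt\Big[\rho_F\,b_{\be^n}(\bU^{n-1}-\dot R^nr\ee_r,\bU^n,\bY)
+e_{\be^n}(\bU^n,\bY)+a(\bq^n,\bPsi)-F(P^n,\bY)\Big]=0 .
\end{multline}
It holds for all $\bY\in H_{\be^n}$ and $\bPsi\in V_{KS}$ with
$\bY|_1\circ\bg^n=\bpsi$, and so for $\bY=J_{\be^n}(\bZ,\bpsi)$.

\subsection{The geometric assumption}

\begin{assumption}[Subgraph and uniform Lipschitz property]\label{ass}
There is a $K$, independent of $N$, such that $\be^0,\dots,\be^N\in\cG_K$ for all
$N$ in some sequence tending to infinity.
\end{assumption}

\begin{remark}\label{rem:ass}
This combines Assumptions~2 and~3 of \cite{CGM} in the form in which they are used
there: the approximate wall deformations and ALE mappings are uniformly bi-Lipschitz
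\cite[Section~10.1 and the proof of Lemma~10.7]{CGM}. In \cite{CGM} only the bound
$\|\be^n\|_{W^{1,\infty}}\le C$ is displayed, and the bounds on the inverses are
inferred from an injectivity argument for maps close to the identity.

That inference is valid when $C$ is small in terms of $R$, and then
Assumption~\ref{ass} follows from the displayed bound alone. Indeed,
\[
\bg_\be-\id=\Big(\eta_z,\ \arctan\frac{\eta_\theta}{R+\eta_r}\Big),
\]
extended by zero to $\R\times(\R/2\pi\mathbb Z)$, is then $\frac12$-Lipschitz. By
the contraction principle $\bg_\be$ is a bijection with a $2$-Lipschitz inverse. It
fixes every point outside $\omega$, so it maps $\overline\omega$ onto itself, and
$R_\be\ge R/2$.

For large $C$ the inverse bounds do not follow. An example is
$\be=\eta_z(z)\ee_z$, where $z+\eta_z(z)$ is increasing and has a critical point. In
that case they must be understood as part of the subgraph assumption, in \cite{CGM}
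as well as here. We require no smallness of $K$. We make no claim about degenerating
graphs, to which the proof in \cite{CGM} does not apply either.
\end{remark}

\section{Uniform energy estimates}

From now on Assumption~\ref{ass} is in force.

\begin{prop}\label{prop:energy}
With $n$ running from $1$ to $N$,
\begin{gather}
\max_n\big(\|\bU^n\|_2+\|\bp^n\|_\LL+\|\bp^{n-1/2}\|_\LL+\|\bq^n\|_{V_{KS}}\big)
+\dt\sum_n\|\bU^n\|_{H^1}^2\le C,\label{E1}\\
\sum_n\big(\|\be^n-\be^{n-1}\|_{H^2}^2+\|\bv^n-\bv^{n-1/2}\|_2^2\big)\le C,
\label{E2}\\
\dt\sum_n\big(\|\bv^{n-1/2}\|_4^2+\|\dot R^n\|_4^2\big)\le C.\label{E3}
\end{gather}
\end{prop}

\begin{proof}
Let $E^n=\rho_F\|R^n\bU^n\|_2^2+m(\bp^n,\bp^n)+a(\bq^n,\bq^n)$ and
$D^n=e_{\be^n}(\bU^n,\bU^n)$. Test \eqref{struct} with $2\bp^{n-1/2}$ and
\eqref{fluidstep} with $2\bU^n$, and use
$2(\alpha-\beta)\cdot\alpha=|\alpha|^2-|\beta|^2+|\alpha-\beta|^2$. The first
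equation gives $m(\bp^{n-1/2},\bp^{n-1/2})\le E^{n-1}$, and the sum of the two gives
\begin{multline*}
E^n+a(\bq^n-\bq^{n-1},\bq^n-\bq^{n-1})+\rho_KhR\|\bv^n-\bv^{n-1/2}\|_2^2+2\dt D^n\\
\le E^{n-1}+2\dt F(P^n,\bU^n).
\end{multline*}
By the trace theorem and \eqref{korn},
$2|F(P^n,\bU^n)|\le D^n+C|P^n|^2+C|P^n|(E^n)^{1/2}$. Since
$\dt\sum|P^n|^2\le\|P\|^2_{L^2(0,T)}$, summation gives
$\max E^n\le C+C(\max E^n)^{1/2}$. Thus $E^n$ is bounded, and so are the sums of the
dissipative terms. Also
$\|\bq^n\|_\LL\le\|\bq_0\|_\LL+T\max_j\|\bp^{j-1/2}\|_\LL$. Together with
\eqref{korn}, this proves \eqref{E1} and \eqref{E2}.

Any two vectors satisfy $|\alpha|^4\le16|\beta|^4+4|\alpha|^2|\alpha-\beta|^2$,
because either $|\alpha|\le2|\beta|$ or $|\alpha|\le2|\alpha-\beta|$. Take
$\alpha=\bv^{n-1/2}=(\be^n-\be^{n-1})/\dt$ and $\beta=\bv^n$, and integrate over
$\omega$ to obtain
\[
\dt\|\bv^{n-1/2}\|_4^2
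\le4\dt\|\bv^n\|_4^2+2\|\be^n-\be^{n-1}\|_\infty\|\bv^n-\bv^{n-1/2}\|_2 .
\]
Now $\|\bv^n\|_4\le C\|\bU^n\|_{H^1}$ and $H^2(\omega)\subset L^\infty$. So
\eqref{E3} follows from \eqref{E1}, \eqref{E2} and \eqref{geom}.
\end{proof}

\section{Convergence of approximate solutions}

Let $\bU_N$, $\bq_N$, $\be_N$, $\bp_N$, $R_N$, $\dot R_N$ and $P_N$ be the step
functions equal to $\bU^n,\bq^n,\dots,P^n$ on $I_n$. Subsequences are not relabeled.

\subsection{Weak convergence}
By \eqref{E1}, the piecewise affine interpolants of the $\bq^n$ are bounded in
$V_{KS}$ and uniformly Lipschitz with values in $\LL$. Their derivative on $I_n$ is
$\bp^{n-1/2}$. By \eqref{E2}, this derivative differs from $\bp_N$ by
$O(\dt^{1/2})$ in $L^2(0,T;\LL)$. The Arzel\`a-Ascoli theorem and weak compactness
give a subsequence and a limit
$\bq=(\be,\bd,\bw)\in L^\infty(0,T;V_{KS})\cap W^{1,\infty}(0,T;\LL)$, with
$\bq(0)=\bq_0$, such that
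\begin{equation}\label{weakq}
\bq_N(t)\rightharpoonup\bq(t)\ \text{ in }V_{KS}\text{ for every }t,\qquad
\bp_N\rightharpoonup\partial_t\bq\ \text{ in }L^2(0,T;\LL).
\end{equation}
In particular $\be_N(t)\to\be(t)$ in $H^1(\omega)$, so Lemma~\ref{lem:geom} applies
at every $t$, and $\be(t)\in\cG_K$. By \eqref{E3} and \eqref{E1}, we have
$\be\in H^1(0,T;L^4(\omega))$ and may assume that
\begin{equation}\label{weakU}
\dot R_N\rightharpoonup\partial_tR_\be\ \text{ in }L^2(0,T;L^4(\omega)),\qquad
\bU_N\rightharpoonup\bU\ \text{ in }L^2(0,T;H).
\end{equation}
The limit $\bU$ belongs to $L^\infty(0,T;L^2(\cO))$. Since the coefficients of the
divergence constraint converge boundedly in measure, $\bU(t)\in H_{\be(t)}$ for
almost every $t$.

\subsection{Strong convergence of the fluid velocity}

\begin{prop}\label{prop:strong}
Along a subsequence, $\bU_N\to\bU$ in $L^2(0,T;L^2(\cO))$.
\end{prop}

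\begin{proof}
On $H$ define the scalar products
\[
\langle\bW,\bY\rangle_\be=\rho_F(R_\be\bW,R_\be\bY)
+\rho_KhR\int_\omega(\bW|_1\cdot\bY|_1)\circ\bg_\be .
\]
Fix a countable set $\mathcal D$ that is dense, for the $H^1$ norms, in
$H^\circ\times C_c^\infty(\omega\setminus\omega_S;\R^3)$.

\smallskip\noindent
\textbf{Step 1. Scalar pairings converge at every time.}
Let $(\bZ,\bpsi)\in\mathcal D$ and $\bY^n=J_{\be^n}(\bZ,\bpsi)$. Since $\bpsi$
vanishes on the mesh, $\bPsi=(\bpsi,0,0)$ belongs to $V_{KS}$. The numbers
$c^n=\langle\bU^n,\bY^n\rangle_{\be^n}$ are bounded by \eqref{E1}, and
\begin{align*}
c^n-c^{n-1}&=\rho_F(R^n\bU^n-R^{n-1}\bU^{n-1},R^n\bY^n)+m(\bp^n-\bp^{n-1},\bPsi)\\
&\quad+\rho_F(R^{n-1}\bU^{n-1},R^n\bY^n-R^{n-1}\bY^{n-1}),\qquad n\ge2.
\end{align*}
Use \eqref{scheme} and \eqref{bbound} for the first line, and \eqref{Jlip} for the
second. With a constant depending on $(\bZ,\bpsi)$, this gives
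\[
|c^n-c^{n-1}|\le C\dt\big(1+|P^n|^2+\|\bU^{n-1}\|_{H^1}^2+\|\bU^n\|_{H^1}^2
+\|\bv^{n-1/2}\|_4^2\big).
\]
By Proposition~\ref{prop:energy}, the step functions
\begin{equation}\label{moments}
t\mapsto\big\langle\bU_N(t),J_{\be_N(t)}(\bZ,\bpsi)\big\rangle_{\be_N(t)}
\end{equation}
have uniformly bounded variation. By Helly's selection theorem and a diagonal
argument, along one subsequence they converge for every $t\in(0,T]$ and every
$(\bZ,\bpsi)\in\mathcal D$.

\smallskip\noindent
\textbf{Step 2. For each $t$, the sequence $\bU_N(t)$ has at most one weak
subsequential limit in $H$.}
Fix $t$ and write $\be=\be(t)$. Every such limit lies in $H_\be$. By
Corollary~\ref{cor:J} and the compactness of the embedding and of the trace into
$L^2$, we can pass to the limit in \eqref{moments} along the corresponding
subsequence. The difference $\bW\in H_\be$ of two limits therefore satisfies
\begin{equation}\label{orth}
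\langle\bW,\Pi_\be\bY\rangle_\be=0\qquad\text{for all }
\bY=\bZ+r\,\bpsi\circ\bg_\be^{-1}\text{ with }(\bZ,\bpsi)\in\mathcal D .
\end{equation}
Since $\bW\in L^4(\cO)$ and $\bW|_1\in L^4(\omega)$, the left-hand side is
continuous in $\bY$ for the norm $\|\cdot\|_*$, by \eqref{Pbound}.

The fields in \eqref{orth} are dense in $H$ for this norm. Indeed, let $\bY\in H$.
As $\omega_S$ is a closed null set, there is a
$\bpsi\in C_c^\infty(\omega\setminus\omega_S)$ close to $\bY|_1\circ\bg_\be$ in
$L^{4/3}(\omega)$. Obtain $\bZ\in H^\circ$ by cutting off
$\bY-r\,\bpsi\circ\bg_\be^{-1}$ in a thin layer at $r=1$, and then approximate
$(\bZ,\bpsi)$ from $\mathcal D$. We may thus take $\bY=\bW$ in \eqref{orth}. Since
$\Pi_\be\bW=\bW$, we get $\bW=0$.

\smallskip\noindent
\textbf{Step 3. Integration in time.}
Fix $M>0$, and let $S_{N,N'}$ be the set of times at which both $\bU_N(t)$ and
$\bU_{N'}(t)$ have $H^1$ norm at most $M$. For every $t$,
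\[
\mathbf 1_{S_{N,N'}}(t)\,\|\bU_N(t)-\bU_{N'}(t)\|_2\to0\qquad\text{as }N,N'\to\infty,
\]
since otherwise Rellich's theorem would produce two different weak limits in $H$.
By \eqref{E1}, the complement of $S_{N,N'}$ has measure at most $C/M^2$, and
$\|\bU_N(t)\|_2\le C$. Dominated convergence gives
\[
\limsup_{N,N'\to\infty}\int_0^T\|\bU_N-\bU_{N'}\|_2^2\le C/M^2 .
\]
As $M$ is arbitrary, $(\bU_N)$ is a Cauchy sequence.
\end{proof}

The inequalities $\|\bV\|_4\le C\|\bV\|_2^{1/4}\|\bV\|_{H^1}^{3/4}$ and
$\|\bV|_1\|_2^2\le C\|\bV\|_2\|\bV\|_{H^1}$ now yield
\begin{equation}\label{strong}
\bU_N\to\bU\ \text{ in }L^2(0,T;L^4(\cO)),\qquad
\bU_N|_1\to\bU|_1\ \text{ in }L^2(0,T;L^2(\omega)).
\end{equation}
Let $\bU_N^-=\bU^{n-1}$ on $I_n$. By continuity of translations, and by \eqref{u0}
on $I_1$,
\begin{equation}\label{shift}
\bU_N^-\to\bU\ \text{ in }L^2(0,T;L^3(\cO)).
\end{equation}
Set $\bu=\bU\circ\cA_\be^{-1}$. The first component of $\bp_N$ is
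$\bU_N|_1\circ\bg_{\be_N}$. So \eqref{weakq}, \eqref{strong} and
Lemma~\ref{lem:comp}(2) give the kinematic coupling condition
\begin{equation}\label{kin}
\partial_t\be=\bU|_1\circ\bg_\be=\bu\circ\bX_\be .
\end{equation}

\section{The limiting problem and the main result}

It remains to verify \eqref{weak}. We shall twice use the chain rule
\[
\partial_t[f(t,\Lambda(t,\cdot))]
=(\partial_tf)\circ\Lambda+((\nabla f)\circ\Lambda)\,\partial_t\Lambda .
\]
It holds in the sense of distributions if $\Lambda$ is continuous, the maps
$\Lambda(t,\cdot)$ are uniformly bi-Lipschitz, $\partial_t\Lambda$ and $\nabla f$
are square integrable, and $\partial_tf$ is integrable. To see this, mollify $f$
locally and pass to the limit in $L^1_{loc}$.

\subsection{Approximation of a test function}
Let $(\bups,\bPsi)$ be any test function, and put $\bY=\bups\circ\cA_\be$. The chain
rule gives
\begin{equation}\label{chain}
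\partial_t\bY=(\partial_t\bups)\circ\cA_\be
+\frac{\partial_tR_\be}{R_\be}\,r\partial_r\bY\ \in L^2(0,T;L^{4/3}(\cO)).
\end{equation}
Let $\bZ=\bY-r\,\bpsi\circ\bg_\be^{-1}\in L^\infty(0,T;H^\circ)$. Since $\Pi_\be$ is
a projection, $\bY=J_\be(\bZ,\bpsi)$ for almost every $t$. Note that $\bZ=\bY$ on
the ends of $\cO$. By \eqref{test}, \eqref{chain}, \eqref{psilip} and
$\be\in H^1(0,T;L^4)$, there is a function $\vartheta\in L^2(0,T)$ such that
\[
\|\bZ(t')-\bZ(t)\|_*\le\int_t^{t'}\vartheta\qquad\text{for almost all }t<t'.
\]
Define
\[
\bZ^n=\frac1{\dt}\int_{I_n}\bZ,\qquad\bPsi^n=\bPsi(t_{n-1}),\qquad
\bY^n=J_{\be^n}(\bZ^n,\bpsi^n),
\]
and let $\bY_N,\bPsi_N$ be the corresponding step functions. By
Corollary~\ref{cor:J} and Lebesgue's differentiation theorem,
\begin{equation}\label{Yconv}
\bY_N\text{ is bounded in }L^\infty(0,T;H),\qquad
\bY_N(t)\to\bY(t)\text{ in }H\text{ for a.e. }t .
\end{equation}

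For large $N$ we have $\bY^N=0$. Let $\bTheta_N$ be the continuous piecewise affine
function with $\bTheta_N(t_{n-1})=R^n\bY^n$ for $1\le n\le N$ and $\bTheta_N(T)=0$.
By \eqref{Jlip},
\[
\|R^{n+1}\bY^{n+1}-R^n\bY^n\|_{4/3}
\le C\int_{t_{n-1}}^{t_{n+1}}\vartheta+C\dt\big(1+\|\bv^{n+1/2}\|_4\big),
\qquad 1\le n<N.
\]
So $\bTheta_N$ is bounded in $H^1(0,T;L^{4/3}(\cO))$ by \eqref{E3}, and
\eqref{Yconv} identifies its weak limit as $R_\be\bY$. Since $\bTheta_N(0)$ is also
bounded in $L^2$, we conclude that
\begin{equation}\label{Theta}
\partial_t\bTheta_N\rightharpoonup\partial_t(R_\be\bY)
\ \text{ in }L^2(0,T;L^{4/3}(\cO)),\qquad
\bTheta_N(0)\rightharpoonup R^0\bY(0)\ \text{ in }L^2(\cO).
\end{equation}

\subsection{Passing to the limit}
Test \eqref{scheme} with $(\bY^n,\bPsi^n)$ and sum by parts in $n$. The result is
\begin{equation}\label{summed}
\begin{aligned}
&-\rho_F\int_0^T\Big[(R_N\bU_N,\partial_t\bTheta_N)
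+b_{\be_N}(\dot R_Nr\ee_r,\bU_N,\bY_N)\Big]\\
&+\int_0^T\Big[\rho_F\,b_{\be_N}(\bU_N^-,\bU_N,\bY_N)+e_{\be_N}(\bU_N,\bY_N)\Big]\\
&+\int_0^T\Big[a(\bq_N,\bPsi_N)-m(\bp_N,\partial_t\bPsi)-F(P_N,\bY_N)\Big]
=\rho_F(R^0\bU^0,\bTheta_N(0))+m(\bp_0,\bPsi(0)).
\end{aligned}
\end{equation}
The terms in the last line converge to their counterparts in \eqref{weak}, by
\eqref{weakq}, \eqref{Yconv}, \eqref{Theta}, \eqref{u0} and $P_N\to P$ in
$L^2(0,T)$.

\smallskip\noindent
\textbf{Convection and viscosity.}
By \eqref{bbound} and \eqref{shift}, replacing $\bU_N^-$ by $\bU$ in the second line
causes an error that tends to zero. By \eqref{Yconv} and the convergence of the
coefficients, the functionals
\[
\bV\mapsto\rho_F\,b_{\be_N(t)}(\bU(t),\bV,\bY_N(t))+e_{\be_N(t)}(\bV,\bY_N(t))
\]
converge in the norm of $H'$ for almost every $t$. They are bounded by
$C(1+\|\bU(t)\|_3)$, so they converge in $L^2(0,T;H')$. By \eqref{weakU}, the second
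line tends to $\int_0^T[\rho_Fb_\be(\bU,\bU,\bY)+e_\be(\bU,\bY)]$, as required.

\smallskip\noindent
\textbf{Inertia and domain motion.}
For $\sigma\in L^4(\omega)$, integration by parts in $r$ gives
\begin{equation}\label{ale}
\begin{aligned}
b_\be(\sigma r\ee_r,\bU,\bY)
&=\frac12\int_\cO R_\be\,\sigma\,(r\partial_r\bU\cdot\bY-r\partial_r\bY\cdot\bU)\\
&=\frac12\int_\omega R_\be\,\sigma\,\bU|_1\cdot\bY|_1
-\int_\cO R_\be\,\sigma\,\bU\cdot(\bY+r\partial_r\bY).
\end{aligned}
\end{equation}
Apply this at level $N$ with $\sigma=\dot R_N$, which converges weakly in
$L^2(0,T;L^4)$. By \eqref{strong} and \eqref{Yconv}, the factors multiplying
$\sigma$ in the last line converge strongly in $L^2(0,T;L^{4/3})$. Also
$R_N\bU_N\to R_\be\bU$ in $L^2(0,T;L^4)$, which we pair with \eqref{Theta}. Hence
the first line of \eqref{summed} tends to
\[
-\rho_F\int_0^T\Big[(R_\be\bU,\partial_t(R_\be\bY))
+b_\be(\partial_tR_\be\,r\ee_r,\bU,\bY)\Big].
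\]
By \eqref{chain},
$\partial_t(R_\be\bY)
=R_\be(\partial_t\bups)\circ\cA_\be+\partial_tR_\be(\bY+r\partial_r\bY)$.
The second summand cancels the volume integral in the last line of \eqref{ale}, and
the limit equals
\begin{equation}\label{last}
-\rho_F\int_0^T\!\!\int_{\Omega^{\be(t)}}\bu\cdot\partial_t\bups
-\frac{\rho_F}2\int_0^T\!\!\int_\omega R_\be\,\partial_tR_\be\,\bU|_1\cdot\bY|_1 .
\end{equation}

Finally, $R_\be\circ\bg_\be$ is the distance of $\bX_\be$ from the axis.
Differentiating this in time and using \eqref{kin}, we find that on the wall
\[
\partial_tR_\be+u_z\,\partial_zR_\be+\frac{u_\theta}{R_\be}\,\partial_\theta R_\be=u_r ,
\]
where the components of $\bu$ refer to the cylindrical frame at the current point.
On the graph $r=R_\be$ we have
$\bn\,dS=(R_\be\ee_r-R_\be\partial_zR_\be\,\ee_z-\partial_\theta R_\be\,\ee_\theta)\,dy$.
Therefore $R_\be\partial_tR_\be\,dy=(\bu\cdot\bn)\,dS$, and \eqref{last} consists of
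the two remaining terms of \eqref{weak}. We have proved the following theorem.

\begin{theorem}[Main result]\label{thm:main}
Let all the physical constants be positive, and let
$P_{in/out}\in L^2_{loc}(0,\infty)$. Let $(\be_0,\bd_0,\bw_0)\in V_{KS}$,
$(\bv_0,\bk_0,\bz_0)\in\LL$ and $\bu_0\in L^2(\Omega^{\be_0})$, with
$\nabla\cdot\bu_0=0$ and $\bu_0\cdot\bn=(\bv_0\circ\bX_{\be_0}^{-1})\cdot\bn$ on
$\Gamma^{\be_0}$. Let $T>0$ be any time for which Assumption~\ref{ass} holds. Then
problem \eqref{fluid}--\eqref{initial} has a weak solution in the sense of
Definition~\ref{def:weak} on $(0,T)$, and hence on $(0,t)$ for every $t\le T$. A
subsequence of the approximate solutions converges to it in the sense of
\eqref{weakq}, \eqref{weakU} and \eqref{strong}.
\end{theorem}

\begin{remark}
The statement in \cite{CGM} lists $\be_0\in H^1(\omega)$, but its proof uses the
initial energy $a_K(\be_0,\be_0)$. The condition $\be_0\in V_K$ is in any case
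necessary, since a function in $L^\infty(0,T;V_K)\cap W^{1,\infty}(0,T;L^2)$ takes
its initial value in $V_K$. The two compatibility conditions on $\bu_0$ are retained
from \cite{CGM}; they were not needed to obtain \eqref{weak}.
\end{remark}

\section{Conclusions}

Convergence of the splitting scheme rests on the time-independent estimates
\eqref{Pbound} and \eqref{Plip} for the projection, and on the bound \eqref{E3} for
the wall velocity. Together they give both the compactness of the fluid velocity and
the approximation of every test function. The rod equations are linear, so weak
convergence suffices for them, and the inextensibility constraint never has to be
approximated. The result remains conditional: the energy controls $\be$ in
$H^2(\omega)$, which does not embed in $W^{1,\infty}(\omega)$, and we do not address
the question, raised in \cite{CGM}, of which data guarantee Assumption~\ref{ass}.

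\end{document}
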